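\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Minima of Arakelov invariants]{Minima of Arakelov invariants in large genus and heights of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large genus asymptotics of the minima of Faltings' delta invariant and of the Kawazumi-Zhang invariant, and show that modular curves attain them. As an application, we obtain the second term in the asymptotic expansion of the Faltings height of $J_0(N)$ for $N$ prime.
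\end{abstract}
\maketitle

\section*{Introduction}

Faltings \cite{Faltings} attached to every compact Riemann surface $X$ a real number $\delta(X)$, which is the archimedean term in the Noether formula for arithmetic surfaces. A second invariant $\varphi(X)$ was later found by Kawazumi \cite{Kawazumi} and Zhang \cite{Zhang2}. It is the archimedean term in Zhang's formula for the height of the Gross-Schoen cycle. Lower bounds for $\delta$ and $\varphi$ give lower bounds for heights, so one would like to know how small they can be on the moduli space $\mathcal{M}_g$. Wilms \cite{Wilms} proved that $\delta(X)>2\varphi(X)-2g\log(2\pi^4)$. In the other direction, Jorgenson and Kramer \cite{JK} proved that $\delta(X)=O(g)$ for the modular curves $X_0(N)$.

Here we find the leading term of both minima as $g$ tends to infinity. Put
$$
\kappa=2-2\log(2\pi^4)=-8.544\ldots
$$

\begin{thm}\label{main}
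\begin{enumerate}
\item As $g\to\infty$, we have
$$
\inf_{X\in\mathcal{M}_g}\delta(X)=\kappa g+o(g),\qquad \inf_{X\in\mathcal{M}_g}\varphi(X)=g+o(g).
$$
\item For each $N$, let $X_N$ be the compact modular curve attached to a congruence subgroup contained in $\Gamma_0(N)$, and let $g$ be its genus. Then $\delta(X_N)=\kappa g+o(g)$ and $\varphi(X_N)=g+o(g)$ as $N\to\infty$.
\end{enumerate}
\end{thm}

Random surfaces for the Weil-Petersson measure attain the minima as well (Corollary \ref{random}). Conversely, every sequence of growing genus with $\delta/g\to\kappa$ converges to the hyperbolic plane in the sense of Benjamini and Schramm (Corollary \ref{lower}).

Part (2) has consequences for heights. Let $\omega_N^2$ be the Arakelov self-intersection of the relative dualizing sheaf of the minimal regular model of $X_0(N)$. Let $h_F$ be the Faltings height, for the metric induced by $\frac i2\int\omega\wedge\overline{\omega}'$. Let $\Delta_N$ be the Gross-Schoen cycle on $X_0(N)^3$ based at $K/(2g-2)$, where $K$ is the canonical class.

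\begin{thm}\label{heights}
Let $N$ tend to infinity through the primes, and let $g$ be the genus of $X_0(N)$. Then
\begin{align*}
\omega_N^2&=3g\log N+\bigl(48\zeta'(-1)-2\bigr)g+o(g),\\
h_F(J_0(N))&=\tfrac13\,g\log N+\bigl(4\zeta'(-1)-\tfrac12\log(2\pi^2)\bigr)g+o(g),\\
\langle\Delta_N,\Delta_N\rangle&=\tfrac52\,g\log N+\bigl(48\zeta'(-1)-3\bigr)g+o(g).
\end{align*}
\end{thm}

The leading term of $\omega_N^2$ is due to Abbes-Ullmo \cite{AU} and Michel-Ullmo \cite{MU}, and that of $h_F(J_0(N))$ to Jorgenson-Kramer \cite{JK}. These authors treat all squarefree levels prime to $6$. The lower bound for $\varphi$ in Theorem \ref{main} is not new either. We recall Proposition \ref{phi lower}, and the use of projectors in its proof, from recent work of Wilms; as we cannot give a precise reference, we include the argument. Together with \cite{Wilms}, it gives $\delta\geq\kappa g-4\log g+O(1)$. Our contribution to Theorem \ref{main} is that the leading terms of these bounds are sharp, and along the way we replace $4\log g$ by $2\log g$. We work with a form of the expression of $\delta$ in hyperbolic terms given in \cite{JK}. One of its ingredients, the determinant of the Laplacian, was studied in large genus by Naud \cite{Naud}. The idea of comparing the cusped and compact metrics on a modular curve is due to Brooks \cite{Brooks}.

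Section \ref{sec invariants} contains the definitions and the known results that we need. In Section \ref{sec heat}, we write $\delta-\kappa g$ as a sum of terms which cannot be very negative, and in Section \ref{sec limit} we give conditions under which these terms are $o(g)$. The conditions are checked for modular curves in Section \ref{sec modular}. In Section \ref{sec cusps}, we evaluate the Green function of $X_0(N)$ at the cusps by means of a Rankin-Selberg integral. Theorem \ref{heights} is deduced in Section \ref{sec heights}.

\section{Arakelov invariants}\label{sec invariants}

Let $X$ be a compact connected Riemann surface of genus $g\geq2$. Let $\omega_1,\ldots,\omega_g$ be a basis of holomorphic $1$-forms, orthonormal for $\frac i2\int\omega\wedge\overline{\omega}'$. Put
$$
\nu_{jk}=\frac i2\,\omega_j\wedge\overline{\omega}_k,\qquad \mu=\frac1g\sum_j\nu_{jj}.
$$
For a conformal metric with area form $dA$, we write $\Delta$ for the non-negative Laplace-Beltrami operator. The form $\Delta f\,dA$ and the energy $\int|\nabla f|^2dA$ do not depend on the metric. The Green function $G_\mu$ is defined by
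$$
\Delta_zG_\mu(z,w)\,dA(z)=\delta_w-\mu(z),\qquad\int_XG_\mu(z,w)\mu(z)=0.
$$
The \emph{Arakelov metric} is the conformal metric whose distance satisfies $2\pi G_\mu(z,w)+\log d_{\Ar}(z,w)\to0$ as $w\to z$. Its Gaussian curvature satisfies $K_{\Ar}\,dA_{\Ar}=-4\pi(g-1)\mu$ (see \cite{Arakelov}). Let $\det'$ denote the zeta-regularized product of the non-zero eigenvalues.

\begin{thm}[Wentworth \cite{Wentworth}]\label{wentworth}
We have
$$
\delta(X)=(1-g)c_0+gc_1-6\log\frac{\det'\Delta_{\Ar}}{\operatorname{area}_{\Ar}(X)},
$$
where $c_0=1-24\zeta'(-1)-6\log2\pi-2\log2$ and $c_1=-8\log2\pi$.
\end{thm}

In the normalization of \cite{Zhang2} and \cite{Wilms}, the Kawazumi-Zhang invariant is
$$
\varphi(X)=4\pi\sum_{j,k}\int_{X\times X}G_\mu(z,w)\,\nu_{jk}(z)\,\overline{\nu_{jk}(w)}.
$$

\begin{thm}[Wilms \cite{Wilms}]\label{wilms}
We have $\delta(X)>2\varphi(X)-2g\log(2\pi^4)$.
\end{thm}

Indeed, \cite[Theorem 1.1]{Wilms} states that $\delta=-24H+2\varphi-8g\log2\pi$, where $H$ is the mean of $\log\|\theta\|$ over the Jacobian. The mean of $\|\theta\|^2$ is $2^{-g/2}$, so $H<-\frac g4\log2$ by Jensen's inequality.

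\begin{prop}[Wilms]\label{phi lower}
We have
$$
\varphi(X)\geq\frac1{g-1}\sum_{k=1}^{g-1}\frac{(g-k)^2}{k(k+1)}=g-2\log g+O(1).
$$
\end{prop}

\begin{proof}
Write locally $\omega_j=f_j\,dz$ and $v=(f_1,\ldots,f_g)$. For $1\leq k\leq g$, the span of $v,v',\ldots,v^{(k-1)}$ extends to a holomorphic subbundle $W_k$ of rank $k$ of $X\times\C^g$. Put $d_k=-\deg W_k$. Since $v\wedge\cdots\wedge v^{(k-1)}$ is a non-zero section of $\det W_k\otimes K^{k(k+1)/2}$, we have $d_k\leq k(k+1)(g-1)$.

Let $P_k$ be the orthogonal projector onto $W_k$, and let $L_k=W_k\cap W_{k-1}^\perp$. Differentiation maps sections of $W_k$ into $W_{k+1}$. Hence for $k<g$ the derivative $dP_k$ takes values in $\operatorname{Hom}(L_k,L_{k+1})\oplus\operatorname{Hom}(L_{k+1},L_k)$. The $dP_k$ are therefore pairwise orthogonal for the Hilbert-Schmidt product. By the Chern-Weil formula, $\int\|\nabla P_k\|^2dA=4\pi d_k$.

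The matrix $(\nu_{jk})$ equals $gP_1\mu$. In the definition of $\varphi$ we may replace it by $\eta=(gP_1-I)\mu$, whose entries have integral zero. Dirichlet's principle gives
$$
\frac{\varphi(X)}{4\pi}\geq2\int\Tr(F\eta)-\int\|\nabla F\|^2dA
$$
for every smooth function $F$ with values in Hermitian matrices. For $F=\sum_{k<g}b_kP_k$, the right hand side is $\sum_k\bigl(2(g-k)b_k-4\pi d_kb_k^2\bigr)$. It remains to take $b_k=(g-k)/\bigl(4\pi k(k+1)(g-1)\bigr)$.
\end{proof}

\section{Heat kernels}\label{sec heat}

From now on, $X=\Pi\backslash\h$ carries the metric of curvature $-1$, with area form $dA$ and area $V=4\pi(g-1)$. Let $r(z)$ be the injectivity radius at $z$. Let $p(t,d)$ be the heat kernel of $\h$ at distance $d$. It is positive and decreasing in $d$, and
\begin{equation}\label{plane}
p(t,0)=\frac1{2\pi}\int_0^\infty e^{-(\frac14+x^2)t}\,x\tanh(\pi x)\,dx\leq\frac{e^{-t/4}}{4\pi t},\qquad
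\int_0^\infty p(t,d)\,dt=-\frac1{2\pi}\log\tanh\frac d2.
\end{equation}
Put
$$
s(t,z)=\sum_{\gamma\in\Pi,\ \gamma\neq1}p\bigl(t,d(z,\gamma z)\bigr),\qquad S(t)=\int_Xs(t,z)\,dA,
$$
so that $\Tr e^{-t\Delta}=Vp(t,0)+S(t)$. Let $G(z,w)$ be the kernel of $\Delta^{-1}$ on functions of mean zero, and put
$$
u(z)=\int_XG(z,w)\mu(w),\qquad D=\int_Xu\,\mu=\int_X|\nabla u|^2dA\geq0.
$$

\begin{prop}\label{exact}
There is an absolute constant $c$ such that
$$
\delta(X)=\kappa(g-1)+6\log V+c+\int_0^1\Bigl(2+\frac6t\Bigr)S(t)\,dt+\int_1^\infty\Bigl(2+\frac6t\Bigr)\bigl(S(t)-1\bigr)dt+2gVD.
$$
\end{prop}

\begin{proof}
Let $m(z)=\lim_{w\to z}\bigl(G(z,w)+\frac1{2\pi}\log d(z,w)\bigr)$. We obtain $G$ by subtracting $1/V$ from the heat kernel of $X$ and integrating over $t$. Thus (\ref{plane}) gives
\begin{equation}\label{robin}
\int_Xm\,dA=\frac{V\log2}{2\pi}+\int_0^\infty\bigl(S(t)-1\bigr)dt.
\end{equation}
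Write $dA_{\Ar}=e^{2\sigma}dA$. Since $G_\mu(z,w)=G(z,w)-u(z)-u(w)+D$, we have $\sigma=-2\pi(m-2u+D)$. The curvature equation reads $(\Delta\sigma-1)\,dA=-V\mu$, and $\Delta u\,dA=\mu-dA/V$, so $\sigma+Vu$ is constant. As $u$ has mean zero, we get
$$
\int_X|\nabla\sigma|^2dA=V^2D,\qquad\int_X\sigma\,dA=-2\pi\int_Xm\,dA-2\pi VD.
$$
Polyakov's formula \cite{OPS} states that
$$
\log\frac{\det'\Delta_{\Ar}}{\operatorname{area}_{\Ar}(X)}=\log\frac{\det'\Delta}V-\frac1{12\pi}\int_X\bigl(|\nabla\sigma|^2-2\sigma\bigr)dA.
$$
Since $V^2/2\pi+2V=2gV$, Theorem \ref{wentworth} becomes
\begin{equation}\label{delta hyp}
\delta(X)=(g-1)(c_1-c_0)+c_1-6\log\frac{\det'\Delta}V+2\int_Xm\,dA+2gVD.
\end{equation}
The determinant is given by (see \cite{Sarnak}, \cite{Naud})
\begin{equation}\label{det}
\log{\det}'\Delta=(g-1)\Bigl(4\zeta'(-1)-\frac12+\log2\pi\Bigr)+\gamma_0-\int_0^1S(t)\frac{dt}t-\int_1^\infty\bigl(S(t)-1\bigr)\frac{dt}t,
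\end{equation}
where $\gamma_0$ is Euler's constant. Insert (\ref{robin}) and (\ref{det}) into (\ref{delta hyp}). The coefficient of $g-1$ is
$$
c_1-c_0-24\zeta'(-1)+3-6\log2\pi+4\log2=2-8\log2\pi+6\log2=\kappa,
$$
and the proposition holds with $c=c_1-6\gamma_0-2$.
\end{proof}

A sequence of surfaces \emph{converges to $\h$ in the sense of Benjamini and Schramm} if, for every $R>0$, the set $\{z:r(z)<R\}$ has area $o(g)$.

\begin{cor}\label{lower}
There is an absolute constant $c'$ such that $\delta(X)\geq\kappa g-2\log g-c'$ for every $X$. If $g\to\infty$ and $\delta(X)=\kappa g+o(g)$ along a sequence, then this sequence converges to $\h$ in the sense of Benjamini and Schramm.
\end{cor}

\begin{proof}
We have $S(t)\geq0$. Since $\Tr e^{-t\Delta}\geq1$, we also have $S(t)-1\geq-ge^{-t/4}/t$ by (\ref{plane}). Define $T>1$ by $Te^{T/4}=g$. Using the first bound for $t\leq T$ and the second for $t\geq T$, we find
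$$
\int_1^\infty\Bigl(2+\frac6t\Bigr)\bigl(S(t)-1\bigr)dt\geq-2T-6\log T-32\geq-8\log g-32.
$$
By Proposition \ref{exact}, it follows that
$$
\delta(X)\geq\kappa g-2\log g-c'+\int_0^1S(t)\,dt.
$$
This proves the first assertion. It also proves the second, because $S(t)\geq p(t,2R)\cdot\operatorname{area}\{r<R\}$.
\end{proof}

\section{Computation of the limit}\label{sec limit}

\begin{defn}
A sequence of compact hyperbolic surfaces with $g\to\infty$ is \emph{good} if it has the following three properties.
\begin{enumerate}
\item[(A)] The lengths of closed geodesics are bounded below by a constant $\ell_0>0$.
\item[(B)] The non-zero eigenvalues of $\Delta$ are bounded below by a constant $\lambda_0\in(0,\frac14]$.
\item[(C)] The sequence converges to $\h$ in the sense of Benjamini and Schramm.
\end{enumerate}
\end{defn}

Define the function $B$ on $X$ by $g\mu=B\,dA$.

\begin{lem}\label{bergman}
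Along a good sequence, $B$ is uniformly bounded, $\int_X|B-\frac1{4\pi}|\,dA=o(g)$, and $D=o(1/g)$.
\end{lem}

\begin{proof}
The value $B(z)$ is the maximum at $z$ of $\frac i2\,\omega\wedge\overline\omega/dA$ over the holomorphic forms $\omega$ of norm $1$. The ball of radius $r(z)$ around $z$ is the disc $|w|<\tanh(r(z)/2)$ of the Poincar\'e model, and $dA=4\,dx\,dy$ at its centre. The mean value inequality gives
$$
B(z)\leq\frac1{4\pi\tanh^2(r(z)/2)}.
$$
Thus $B$ is bounded by (A), and the positive part of $B-\frac1{4\pi}$ has integral $o(g)$ by (A) and (C). Since $\int_X(B-\frac1{4\pi})\,dA=1$, the same holds for the negative part. It follows that $\int_X(B-g/V)^2dA=o(g)$. By (B), we get
\[
D\leq\frac1{\lambda_0g^2}\int_X\Bigl(B-\frac gV\Bigr)^2dA=o(1/g).\qedhere
\]
\end{proof}

\begin{lem}\label{trace}
Along a good sequence, both integrals in Proposition \ref{exact} are $o(g)$.
\end{lem}

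\begin{proof}
Implied constants may depend on $\ell_0$ and $\lambda_0$. Fix $T\geq1$. We have $p(t,d)\ll t^{-1}e^{-d^2/8t}$ by \cite[\S7.4]{Buser}, so $p(t,d)\ll_Tt\,e^{-3d}$ for $t\leq T$ and $d\geq\ell_0$. By (A) and a comparison of areas, there are $O(e^R)$ elements $\gamma\in\Pi$ with $d(z,\gamma z)\leq R$. Since $d(z,\gamma z)\geq2r(z)$ for $\gamma\neq1$, we obtain
$$
s(t,z)\ll_Tt\,e^{-2r(z)}\qquad(t\leq T).
$$
By (C), the range $t\leq T$ contributes $o(g)$ to the integrals. The same bound gives $\Tr e^{-\Delta}\ll g$. For $t\geq1$, property (B) then yields
$$
|S(t)-1|\leq Vp(t,0)+e^{-\lambda_0(t-1)}\Tr e^{-\Delta}\ll ge^{-\lambda_0t}.
$$
So the range $t\geq T$ contributes $O(ge^{-\lambda_0T})$, with a constant independent of $T$. We conclude by letting $T$ grow.
\end{proof}

\begin{thm}\label{limit}
Along a good sequence, we have $\delta(X)=\kappa g+o(g)$ and $\varphi(X)=g+o(g)$.
\end{thm}

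\begin{proof}
The formula for $\delta$ follows from Proposition \ref{exact} and Lemmas \ref{bergman} and \ref{trace}. Theorem \ref{wilms} then gives $\varphi(X)\leq g+o(g)$, and Proposition \ref{phi lower} gives the opposite inequality.
\end{proof}

\begin{cor}\label{random}
For the Weil-Petersson probability measure on $\mathcal{M}_g$, the functions $\delta/g$ and $\varphi/g$ converge in probability to $\kappa$ and $1$. Moreover, Theorem \ref{main} (1) holds.
\end{cor}

\begin{proof}
We use three results of Mirzakhani \cite[\S4]{Mirzakhani}; for the third, see also \cite{Monk}. First, for small $\ell_0$, the probability that there is a closed geodesic shorter than $\ell_0$ is $O(\ell_0^2)$, uniformly for large $g$. Second, with probability tending to $1$, the Cheeger constant is bounded below by an absolute positive constant, and hence so is the first non-zero eigenvalue. Third, with probability tending to $1$, we have $r(z)\geq\frac16\log g$ outside a set of area $o(g)$.

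Given $\varepsilon\in(0,1)$, there are thus subsets $U_g\subset\mathcal{M}_g$, of probability at least $1-\varepsilon$ for all large $g$, such that every sequence $X_g\in U_g$ is good. Theorem \ref{limit} gives the convergence in probability, and with it the upper bounds in Theorem \ref{main} (1). The lower bounds are Corollary \ref{lower} and Proposition \ref{phi lower}.
\end{proof}

\section{Modular curves}\label{sec modular}

Let $\Gamma\subset\PSL_2(\Z)$ be the image of a congruence subgroup contained in $\Gamma_0(N)$, and let $n$ be its index. Let $Y=\Gamma\backslash\h$ and let $X$ be its compactification. The orbifold $Y$ has its own hyperbolic metric, with area form $dA_Y$ and area $V_Y=\pi n/3$. By Selberg's theorem \cite{Selberg}, we have
\begin{equation}\label{selberg}
\frac3{16}\int_Y|f|^2dA_Y\leq\int_Y|\nabla f|^2dA_Y\qquad\text{whenever }\int_Yf\,dA_Y=0.
\end{equation}

\begin{lem}\label{orbifold}
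As $N\to\infty$, we have $g\sim n/12$, so that $V\sim V_Y$. For each $R>0$, the points of $Y$ around which the ball of radius $R$ in $\h$ does not inject into $Y$ form a set of area $o(g)$.
\end{lem}

\begin{proof}
We first show that a given $\gamma\neq1$ in $\PSL_2(\Z)$ fixes $o(n)$ cosets of $\Gamma$. The proportion of fixed cosets does not increase on passing to a subgroup, so we may take $\Gamma=\Gamma_0(N)$. The fixed cosets are then the zeros in $\mathbb{P}^1(\Z/N\Z)$ of a non-zero binary quadratic form attached to $\gamma$. Modulo a prime power $q$, a primitive form is monic up to a unit after a change of variables, and so has at most $2\sqrt q$ zeros. The number of fixed cosets is therefore $O_{\gamma,\varepsilon}(N^{1/2+\varepsilon})$, whereas $n\geq N$.

Applying this to the elliptic generators and to the powers of $z\mapsto z+1$, we see that there are $o(n)$ elliptic points and cusps. The genus formula gives $g\sim n/12$. For the last assertion, take a compact part of the standard fundamental domain whose complement has small area. Only finitely many $\gamma$ move one of its points by at most $2R$, and we apply the same estimate to each of them.
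\end{proof}

\begin{prop}\label{good}
As $N\to\infty$, the compact surfaces $X$ form a good sequence. Hence Theorem \ref{main} (2) holds.
\end{prop}

\begin{proof}
The holomorphic map $\h\to Y\subset X$ lifts to a holomorphic map $\psi$ from $\h$ to the universal cover of $X$. By the Schwarz-Pick lemma, the function $\rho=dA/dA_Y$ satisfies $\rho\leq1$.

(A) By the collar lemma \cite[\S4.1]{Buser}, a shortest closed geodesic of $X$, of length $\ell$, has a neighbourhood conformal to a flat cylinder $(\R/\Z)\times(0,M)$, where $M\to\infty$ as $\ell\to0$. It suffices to bound $M$.

The circles $(\R/\Z)\times\{t\}$ are not contractible in $X$. The map $\Gamma\to\pi_1(X)$ kills elliptic and parabolic elements. So a circle which avoids the cusps and the elliptic points represents a hyperbolic element of $\PSL_2(\Z)$, and its length in $Y$ is at least $2\operatorname{arccosh}(3/2)>1$. Write $dA_Y=a(x,t)\,dx\,dt$ on the cylinder. By Cauchy-Schwarz, $\int_0^1a(x,t)\,dx\geq1$ for almost all $t$.

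Now restrict $\sin(2\pi t/M)$ to either half of the cylinder and extend it by zero. We get two functions with disjoint supports, each with Rayleigh quotient at most $(2\pi/M)^2$ on $Y$. Some non-zero linear combination of them has mean zero. Hence (\ref{selberg}) gives $(2\pi/M)^2\geq3/16$.

(B) Let $f$ be a smooth function on $X$. Since $\rho\leq1$ and the energy is conformally invariant, (\ref{selberg}) gives
$$
\inf_{b\in\C}\int_X|f-b|^2dA\leq\inf_{b\in\C}\int_Y|f-b|^2dA_Y\leq\frac{16}3\int_X|\nabla f|^2dA.
$$
So we may take $\lambda_0=3/16$.

(C) Fix $R>0$. Consider a holomorphic self-map of the unit disc which fixes $0$, with derivative of modulus close to $1$ there. By Montel's theorem and the Schwarz lemma, it is close to a rotation on any given compact set. By Rouch\'e's theorem, there is thus an $\varepsilon>0$, depending only on $R$, with the following property: if $\rho(z)>1-\varepsilon$, then the image under $\psi$ of the ball of radius $R+1$ around $z$ contains the ball of radius $R$ around $\psi(z)$. If moreover the first ball injects into $Y$, then the second injects into $X$, and $r(z)\geq R$.

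We have $\int_Y(1-\rho)\,dA_Y=V_Y-V=o(g)$. Together with Lemma \ref{orbifold}, this shows that both conditions on $z$ hold outside a set of measure $o(g)$ for $dA_Y$, and a fortiori for $dA$.
\end{proof}

\section{The Green function at the cusps}\label{sec cusps}

In the rest of the paper, $N$ is prime and $\Gamma=\Gamma_0(N)$. Then $V_Y=\pi(N+1)/3$ and $g=N/12+O(1)$, so that
\begin{equation}\label{ratio}
\frac g{V_Y}=\frac1{4\pi}+O\Bigl(\frac1N\Bigr).
\end{equation}
Put $B_Y=\rho B=g\mu/dA_Y$. By Lemma \ref{bergman} and Proposition \ref{good}, this function is bounded and $\int_Y|B_Y-\frac1{4\pi}|\,dA_Y=o(g)$. Hence
\begin{equation}\label{L2}
\int_Y\Bigl(B_Y-\frac g{V_Y}\Bigr)^2dA_Y=o(g).
\end{equation}
Let $G_Y$ be the kernel of $\Delta^{-1}$ on the functions of mean zero on $Y$. Put $u_Y(z)=\int G_Y(z,w)\mu(w)$ and $D_Y=\int u_Y\mu$. By (\ref{selberg}) and (\ref{L2}), we have
\begin{equation}\label{DY}
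V_YD_Y=o(1).
\end{equation}

For a cusp $\mathfrak{a}\in\{0,\infty\}$, let $E_{\mathfrak a}(z,s)$ be the Eisenstein series, and put
$$
e_{\mathfrak a}(z)=\lim_{s\to1}\Bigl(E_{\mathfrak a}(z,s)-\frac1{V_Y(s-1)}\Bigr),\qquad\mathcal{A}=\int_Ye_{\mathfrak a}\,\mu.
$$
The Fricke involution shows that $\mathcal{A}$ does not depend on $\mathfrak a$. The constant term of $E_\infty$ at the cusp $0$ is $\phi_{\infty0}(s)y^{1-s}$, where (see \cite[Chapter 11]{Iwaniec})
$$
\phi_{\infty0}(s)=\sqrt\pi\,\frac{\Gamma(s-\frac12)\,\zeta(2s-1)}{\Gamma(s)\,\zeta(2s)}\cdot\frac{N^s-N^{1-s}}{N^{2s}-1}=\frac1{V_Y(s-1)}+\mathcal{C}+O(s-1).
$$
Expanding at $s=1$ and using the functional equation of $\zeta$, we find
\begin{equation}\label{scattering}
V_Y\,\mathcal{C}=-\log N+2-2\log4\pi-24\zeta'(-1)+O\Bigl(\frac{\log N}N\Bigr).
\end{equation}

The next lemma comes from \cite{AU}. We give its derivation in our normalization.

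\begin{lem}[Abbes-Ullmo]\label{AU}
We have $G_\mu(\infty,0)=\mathcal{C}-2\mathcal{A}+1/V_Y+D_Y$.
\end{lem}

\begin{proof}
Let $R_s$ be the kernel of $(\Delta+s(s-1))^{-1}$ on $Y$. Then $G_Y$ is the limit of $R_s-1/(V_Ys(s-1))$ as $s\to1$. Let $z$ tend to the cusp $\mathfrak a$, and let $y$ be its height in that cusp. The Fourier expansion of the resolvent \cite[Chapter 5]{Iwaniec} shows that $R_s(z,w)$ equals $y^{1-s}E_{\mathfrak a}(w,s)/(2s-1)$ up to an exponentially small term. The same holds after integration against $\mu(w)$, which decays exponentially in the cusps. Expanding at $s=1$, we get
$$
G_Y(z,w)=e_{\mathfrak a}(w)-\frac{1+\log y}{V_Y}+o(1),\qquad u_Y(z)=\mathcal{A}-\frac{1+\log y}{V_Y}+o(1).
$$
Therefore $G_Y(z,w)-u_Y(z)-u_Y(w)+D_Y$ stays bounded as $z$ tends to a cusp. It satisfies the defining equations of $G_\mu$, so it equals $G_\mu(z,w)$. In particular
$$
G_\mu(\infty,w)=e_\infty(w)-\mathcal{A}-u_Y(w)+D_Y.
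$$
Finally, let $w$ tend to the cusp $0$, where $e_\infty(w)=\mathcal{C}-(\log y)/V_Y+o(1)$.
\end{proof}

\begin{lem}\label{RS}
We have $V_Y\mathcal{A}=1-\log4\pi+o(1)$.
\end{lem}

\begin{proof}
Put $b(y)=\int_0^1B_Y(x+iy)\,dx$. The Eisenstein series of $\Gamma_0(N)$ have no poles in $\operatorname{Re}(s)\geq\frac12$ other than $s=1$, and the scattering matrix is unitary on the critical line. Let $f$ be smooth with compact support in $(0,\infty)$. By the inner product formula \cite[Chapter 7]{Iwaniec}, the incomplete Eisenstein series of $f$ at $\infty$, minus its mean, has squared norm at most $2\int|f|^2y^{-2}dy$. Pairing it with $B_Y-g/V_Y$ and using (\ref{L2}), we get by duality
\begin{equation}\label{bessel}
\int_0^\infty\Bigl(b(y)-\frac g{V_Y}\Bigr)^2\frac{dy}{y^2}\leq2\int_Y\Bigl(B_Y-\frac g{V_Y}\Bigr)^2dA_Y\ll N.
\end{equation}
Unfolding gives $\int_YE_\infty(z,s)B_Y\,dA_Y=\int_0^\infty b(y)y^{s-2}dy$ for $s>1$. The constant term at $s=1$ is
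\begin{equation}\label{unfold}
g\mathcal{A}=\int_0^1\Bigl(b(y)-\frac g{V_Y}\Bigr)\frac{dy}y+\int_1^\infty b(y)\frac{dy}y,
\end{equation}
where the first integral converges absolutely by (\ref{bessel}). Put $y_0=N^{-5/4}$. By (\ref{bessel}) and Cauchy-Schwarz, the range $y<y_0$ contributes $O((Ny_0)^{1/2})=o(1)$.

For $y\geq y_0$, write $\omega_j=\sum_{k\geq1}a_j(k)e^{2\pi ikz}dz$. Then $b(y)=y^2\sum_{k,j}|a_j(k)|^2e^{-4\pi ky}$. Petersson's formula \cite[Chapter 14]{IK}, Weil's bound for Kloosterman sums and the inequality $|J_1(x)|\leq x/2$ give
$$
\frac1{4\pi k}\sum_j|a_j(k)|^2=1-2\pi\sum_{N\mid q}\frac{\mathrm{Kl}(k,k;q)}qJ_1\Bigl(\frac{4\pi k}q\Bigr)=1+O_\varepsilon\bigl(k^{1+\varepsilon}(k,N)^{1/2}N^{-3/2}\bigr).
$$
Summing over $k$, we obtain
$$
b(y)=\frac{\pi y^2}{\sinh^2(2\pi y)}+O_\varepsilon\bigl(N^{-3/2}y^{-1-\varepsilon}\bigr).
$$
The integral of the error term against $dy/y$ over $y\geq y_0$ is $o(1)$ if $\varepsilon<1/5$. A primitive of $t/\sinh^2t$ is $\log\sinh t-t\coth t$, so
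$$
\int_{y_0}^\infty\frac{\pi y\,dy}{\sinh^2(2\pi y)}=\frac{1-\log(4\pi y_0)}{4\pi}+o(1).
$$
The remaining term of (\ref{unfold}) is $(g/V_Y)\log y_0$. By (\ref{ratio}), we conclude that $g\mathcal{A}=(1-\log4\pi)/4\pi+o(1)$, and the lemma follows.
\end{proof}

Lemmas \ref{AU} and \ref{RS}, combined with (\ref{DY}) and (\ref{scattering}), give the value we need.

\begin{prop}\label{green}
We have $V_Y\,G_\mu(\infty,0)=-\log N+1-24\zeta'(-1)+o(1)$.
\end{prop}

\section{Application to heights}\label{sec heights}

The minimal regular model of $X_0(N)$ over $\Z$ is semistable, and smooth away from $N$ \cite[Appendix]{Mazur}. All components of its geometric fibre at $N$ are rational. The metrized dual graph $\mathcal{G}$ of this fibre consists of two vertices $v_0$ and $v_\infty$ joined by $g+1$ edges. The edges have length $1$, with at most two exceptions of length $2$ or $3$. In particular, the total length is $\ell(\mathcal{G})=g+O(1)$. By the mass formula, the effective resistance between $v_0$ and $v_\infty$ is $12/(N-1)$. The cusps extend to disjoint sections $P_0$ and $P_\infty$, which meet the components $v_0$ and $v_\infty$ respectively.

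Let $\mu_{\mathcal G}$ be the admissible measure on $\mathcal{G}$, let $G_{\mathcal G}$ be its Green function, and put $\delta_K=(g-1)(\delta_{v_0}+\delta_{v_\infty})$. Zhang \cite{Zhang1}, \cite{Zhang2} defines
\begin{align*}
\epsilon(\mathcal{G})&=\int G_{\mathcal G}(x,x)\bigl((2g-2)\mu_{\mathcal G}+\delta_K\bigr),\\
\varphi(\mathcal{G})&=-\frac{\ell(\mathcal{G})}4+\frac14\int G_{\mathcal G}(x,x)\bigl((10g+2)\mu_{\mathcal G}-\delta_K\bigr).
\end{align*}

\begin{lem}\label{graph}
We have $\epsilon(\mathcal{G})=g/3+O(1)$ and $\varphi(\mathcal{G})=g/6+O(1)$.
\end{lem}

\begin{proof}
On an edge $e$ of length $\ell_e$, the measure $\mu_{\mathcal G}$ is $dx/(g(\ell_e+R_e))$, where $R_e=O(1/g)$ is the resistance between the two vertices after $e$ is removed. It has no atoms, since the components are rational. Let $R(x,y)$ be the resistance function of $\mathcal{G}$. It is uniformly bounded, and it changes by at most $12/(N-1)$ when $v_0$ and $v_\infty$ are identified. So if $x,y\in[0,1]$ are the coordinates on two different edges of length $1$, then
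$$
R(x,y)=x(1-x)+y(1-y)+O(1/g).
$$
The other pairs of points have measure $O(1/g)$. Put $\tau=\int G_{\mathcal G}(x,x)\mu_{\mathcal G}$. We have
$$
2\tau=\iint R\,\mu_{\mathcal G}\,\mu_{\mathcal G},\qquad G_{\mathcal G}(x,x)=\int R(x,y)\,\mu_{\mathcal G}(y)-\tau.
$$
Hence $\tau=1/6+O(1/g)$, and $G_{\mathcal G}(v,v)=O(1/g)$ at both vertices. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heights}]
Consider the Arakelov intersection numbers
$$
\alpha=\tfrac12\bigl((P_0,P_0)+(P_\infty,P_\infty)\bigr),\qquad\beta=(P_0,P_\infty)=2\pi G_\mu(\infty,0).
$$
The modular unit $\eta(z)^{24}/\eta(Nz)^{24}$ shows that the difference of the cusps is torsion in $J_0(N)$. So the arithmetic Hodge index theorem \cite{Faltings} gives
$$
2\alpha-2\beta+\frac{12}{N-1}\log N=0.
$$
The class $\omega_N-(g-1)(P_0+P_\infty)$ has degree zero on every vertical component. Its self-intersection is therefore $-2\hat h$, where $\hat h$ is the N\'eron-Tate height of $K-(2g-2)\infty$. Michel and Ullmo proved that $\hat h=O(\log N)$ \cite[\S6]{MU}. By the adjunction formula $(\omega_N,P)=-(P,P)$, we get
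$$
\omega_N^2+4(g-1)\alpha+2(g-1)^2(\alpha+\beta)=O(\log N).
$$
Eliminating $\alpha$, we obtain
$$
\omega_N^2=-8\pi g(g-1)\,G_\mu(\infty,0)+\frac{12(g^2-1)}{N-1}\log N+O(\log N).
$$
We have $8\pi g(g-1)/V_Y=2g+O(1)$ and $12(g^2-1)/(N-1)=g+O(1)$. The first formula of the theorem now follows from Proposition \ref{green}.

The Noether formula (\cite{Faltings}, \cite{MB}) reads
$$
12\,h_F(J_0(N))=\omega_N^2+\ell(\mathcal{G})\log N+\delta(X)-4g\log2\pi.
$$
By the first formula and Theorem \ref{main} (2), the right hand side is
$$
4g\log N+\bigl(48\zeta'(-1)-2+\kappa-4\log2\pi\bigr)g+o(g).
$$
Since $\kappa-2-4\log2\pi=-6\log(2\pi^2)$, this is the second formula.

Finally, Zhang's formula \cite[Theorem 1.3.1]{Zhang2}, written in terms of $\omega_N^2$ by means of \cite{Zhang1}, states that
$$
\langle\Delta_N,\Delta_N\rangle=\frac{2g+1}{2g-2}\bigl(\omega_N^2-\epsilon(\mathcal{G})\log N\bigr)-\varphi(\mathcal{G})\log N-\varphi(X).
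$$
By Lemma \ref{graph}, the coefficient of $g\log N$ is $3-\frac13-\frac16=\frac52$. By Theorem \ref{main} (2), the coefficient of $g$ is $48\zeta'(-1)-2-1$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The constant in $\omega_N^2$ can be compared with the formula of Bost and K\"uhn \cite{Kuhn}. The bundle of modular forms of weight $2$ on $X_0(N)$, with its Petersson metric, has self-intersection $4(N+1)(\zeta'(-1)+\frac12\zeta(-1))$. This equals $(48\zeta'(-1)-2)g+O(1)$.
\item We have not determined the second term of the minima in Theorem \ref{main}. We know only that $\inf\delta-\kappa g$ and $\inf\varphi-g$ lie between $-2\log g-O(1)$ and $o(g)$.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AU} A. Abbes and E. Ullmo, \emph{Auto-intersection du dualisant relatif des courbes modulaires $X_0(N)$}, J. reine angew. Math. \textbf{484} (1997).

\bibitem{Arakelov} S. Arakelov, \emph{Intersection theory of divisors on an arithmetic surface}, Math. USSR Izv. \textbf{8} (1974).

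\bibitem{Brooks} R. Brooks, \emph{Platonic surfaces}, Comment. Math. Helv. \textbf{74} (1999).

\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{Faltings} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. \textbf{119} (1984).

\bibitem{Iwaniec} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{JK} J. Jorgenson and J. Kramer, \emph{Bounds on Faltings's delta function through covers}, Ann. of Math. \textbf{170} (2009).

\bibitem{Kawazumi} N. Kawazumi, \emph{Johnson's homomorphisms and the Arakelov-Green function}, arXiv:0801.4218.

\bibitem{Kuhn} U. K\"uhn, \emph{Generalized arithmetic intersection numbers}, J. reine angew. Math. \textbf{534} (2001).

\bibitem{Mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, with an appendix by B. Mazur and M. Rapoport, Publ. Math. IH\'ES \textbf{47} (1977).

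\bibitem{MU} P. Michel and E. Ullmo, \emph{Points de petite hauteur sur les courbes modulaires $X_0(N)$}, Invent. Math. \textbf{131} (1998).

\bibitem{Mirzakhani} M. Mirzakhani, \emph{Growth of Weil-Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. \textbf{94} (2013).

\bibitem{Monk} L. Monk, \emph{Benjamini-Schramm convergence and spectra of random hyperbolic surfaces of high genus}, Anal. PDE \textbf{15} (2022).

\bibitem{MB} L. Moret-Bailly, \emph{La formule de Noether pour les surfaces arithm\'etiques}, Invent. Math. \textbf{98} (1989).

\bibitem{Naud} F. Naud, \emph{Determinants of Laplacians on random hyperbolic surfaces}, J. Anal. Math. \textbf{151} (2023).

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988).

\bibitem{Sarnak} P. Sarnak, \emph{Determinants of Laplacians}, Comm. Math. Phys. \textbf{110} (1987).

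\bibitem{Selberg} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. \textbf{8} (1965).

\bibitem{Wentworth} R. Wentworth, \emph{Precise constants in bosonization formulas on Riemann surfaces. I}, Comm. Math. Phys. \textbf{282} (2008).

\bibitem{Wilms} R. Wilms, \emph{New explicit formulas for Faltings' delta-invariant}, Invent. Math. \textbf{209} (2017).

\bibitem{Zhang1} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. \textbf{112} (1993).

\bibitem{Zhang2} S. Zhang, \emph{Gross-Schoen cycles and dualising sheaves}, Invent. Math. \textbf{179} (2010).

\end{thebibliography}
\end{document}
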